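\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{introthm}{Theorem \ref{simple}}
\newtheorem*{introcor}{Corollary \ref{fp}}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ol}{\overline}
\newcommand{\Fix}{\operatorname{Fix}}

\title{Flattening lines in $\R^n$--trees and the d\'evissage theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Guirardel's d\'evissage theorem: a finitely generated,
freely indecomposable group acting freely on an $\R^n$--tree, $n\ge2$, is a finite
graph of groups with cyclic edge groups whose vertex groups are finitely generated
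and act freely on $\R^{n-1}$--trees. The new ingredient is an explicit quotient,
depending on one real number, which turns a suitable free action on an $\R^n$--tree
into a free action on an $\R^{n-1}$--tree. As in the original proof, the one deep
input is Sela's structure theorem for actions on $\R$--trees.
\end{abstract}

\maketitle

\section{Introduction}

Limit groups can be built from free abelian groups and surface groups by finitely
many free products and cyclic splittings, and so they are finitely presented
\cite{KM,Se01}. Guirardel \cite{Gu04} extended this description to all finitely
generated groups acting freely on $\R^n$--trees, a class which contains the limit
groups. Our purpose is to give a short proof of his theorem.

An $\R^n$--tree is a tree whose metric takes values in the lexicographically ordered
group $\R^n$. A distance is \emph{infinitesimal} if its first coordinate vanishes.
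Identifying infinitesimally close points of an $\R^n$--tree $T$ gives an $\R$--tree
$\ol T$, and the fibres of $T\to\ol T$ are $\R^{n-1}$--trees. The theorem lowers $n$
by one at the cost of a cyclic splitting.

\begin{introthm}[D\'evissage theorem, simple version \cite{Gu04}]
Let $n\geq2$, and let $\Gamma$ be a finitely generated, freely indecomposable group
acting freely on an $\R^n$--tree. Then $\Gamma$ is the fundamental group of a finite
graph of groups whose edge groups are cyclic, and whose vertex groups are finitely
generated and act freely on $\R^{n-1}$--trees.
\end{introthm}

We also prove the detailed version of \cite{Gu04}, which describes the vertices of
this graph of groups (Theorem \ref{detailed}). An induction on $n$ then gives the
usual finiteness properties.

\begin{introcor}[\cite{Gu04}]
A finitely generated group acting freely on an $\R^n$--tree is finitely presented and
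has a finite classifying space. Its abelian subgroups are finitely generated, and the
non-cyclic maximal ones fall into finitely many conjugacy classes.
\end{introcor}

Free actions on $\Z^n$--trees were analysed earlier by Bass \cite{Ba}. According to
\cite{Gu04}, the thesis of Gross \cite{Gr} proves finite presentation for
$\R^n$--trees, with a d\'evissage over finitely generated abelian groups. Later work
of Kharlampovich, Myasnikov and Serbin treats arbitrary $\Lambda$--trees, assuming
finite presentation; see the survey \cite{KMS}. The only previous proof of Theorem
\ref{simple} that we know is Guirardel's.

That proof starts by applying Sela's structure theorem \cite{Se97} to $\ol T$. This
splits $\Gamma$ over abelian groups, and the difficulty is that they may be non-cyclic,
or even, a priori, infinitely generated. To overcome it, Guirardel develops a theory of
gluing $\Lambda$--trees along subtrees and builds an auxiliary splitting. He completes
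the ends of its vertex trees, chooses generic actions of its abelian vertex groups, and
then chooses generic gluing maps one orbit at a time. The outcome is a second free
action on an $\R^n$--tree, to which Sela's theorem is applied again
\cite[Sections 4 and 6]{Gu04}.

We replace this construction by a single quotient. In the first splitting, simply
collapse the edges with non-cyclic group. Each new vertex group preserves a subtree of
$T$ which is made of fibres joined by axes. Regard these axes as intervals of $\R^n$,
and flatten all of them by the same linear map
\[
(\lambda_1,\lambda_2,\lambda_3,\dots,\lambda_n)\longmapsto
(0,\;c\lambda_1+\lambda_2,\;\lambda_3,\dots,\lambda_n).
\]
For all but countably many real numbers $c$, the quotient is an $\R^{n-1}$--tree on
which the vertex group still acts freely. Its metric is characterised by a universal
property, so equivariance is automatic. No auxiliary splitting or end completion is
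needed, trees are only ever attached at points, and Sela's theorem is used once.

Two key ideas come from \cite[Section 6]{Gu04}: axes of non-cyclic groups overlap very
little (Lemma \ref{small} below), and this leaves room for a generic choice to preserve
freeness. The analysis of $\ol T$ in Section \ref{sec:mod} follows
\cite[Sections 4.5 and 5]{Gu04}. We reprove what we take from that paper. Apart from
Sela's theorem, we use only standard facts about trees, Bass--Serre theory and surfaces.

Section \ref{sec:prelim} collects preliminaries. Section \ref{sec:flat} contains the new
argument, the flattening construction. Section \ref{sec:mod} studies the action on
$\ol T$, and Section \ref{sec:dev} deduces the theorem and its corollary.

\section{Preliminaries}\label{sec:prelim}

\subsection{$\R^n$--trees}
We order $\R^n$ lexicographically, the first coordinate being dominant. For $k\le n$,
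we identify $\R^k$ with the convex subgroup of vectors whose first $n-k$ coordinates
vanish. Elements of $\R^{n-1}$ are \emph{infinitesimal}. A subset of an $\R^n$--metric
space is infinitesimal if all distances between its points are.

An \emph{$\R^n$--tree} is a geodesic $\R^n$--metric space satisfying the four-point
condition
\[
d(p,q)+d(r,s)\le\max\{d(p,r)+d(q,s),\ d(p,s)+d(q,r)\}.
\]
In particular, an $\R^k$--tree is an $\R^n$--tree for $k\le n$. Segments may be reduced
to a point. A \emph{subtree} is a non-empty convex subset. It is \emph{linear} if it is
isometric to a convex subset of $\R^n$. A subtree $Y$ is \emph{closed} if each point $p$
of the tree has a \emph{projection} $\pi(p)\in Y$, that is, a point of $Y$ lying on
$[p,y]$ for all $y\in Y$. Projections compose, so a closed subtree of a closed subtree
is closed.

We use the following standard facts \cite[Chapters 2 and 3]{Ch}.

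\begin{itemize}
\item[(T1)] Let $\pi$ be the projection to a closed subtree $Y$. The sets $\pi^{-1}(a)$
are subtrees. If $a=\pi(p)$ and $b=\pi(q)$ are distinct, then $[p,q]$ is the
concatenation of $[p,a]$, $[a,b]$ and $[b,q]$. Hence $\pi$ does not increase distances,
and a segment meets $Y$ in a segment or not at all. For a subtree $Y'$, the set
$\pi(Y')$ is $Y\cap Y'$ if this is non-empty, and is a point otherwise.

\item[(T2)] Attach any family of $\R^n$--trees to an $\R^n$--tree, each at a single
point. With the path metric, the result is an $\R^n$--tree \cite[Lemma 2.1.13]{Ch}.

\item[(T3)] Identifying infinitesimally close points of an $\R^n$--tree $T$ gives an
$\R$--tree $\ol T$. The quotient map sends segments onto segments, so preimages of
subtrees are subtrees. We write $\ol X$ for the image of $X\subset T$.

\item[(T4)] An isometry $g$ with no fixed point has an \emph{axis}
$A_g=\{p: p\in[g^{-1}p,gp]\}$. This is a closed linear subtree, on which $g$ is a
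translation of length $\ell(g)>0$. If $\pi$ is the projection to $A_g$, then
$d(p,gp)=\ell(g)+2d(p,\pi(p))$ for all $p$.
\end{itemize}

\subsection{Axes in a free action}
Let $\Gamma$ act freely by isometries on an $\R^n$--tree $T$. By (T4), $\Gamma$ is
torsion-free. The next lemma is classical.

\begin{lem}\label{axes}
Let $g,h\in\Gamma\setminus\{1\}$.
\begin{enumerate}
\item The global stabilizer of a linear subtree $L$ acts on $L$ by translations, and is
abelian. If it contains $g$, then $L\subset A_g$.
\item The elements $g$ and $h$ commute if and only if $A_g=A_h$.
\item If they do not commute, then $A_g\cap A_h$ is empty or is a segment of length less
than $\ell(g)+\ell(h)$.
\end{enumerate}
\end{lem}

\begin{proof}
An isometry of $L$ is a translation or a reflection, and a reflection has a fixed point.
This gives (1). Commuting elements preserve each other's axes, so (2) follows from (1).

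For (3), suppose that $A_g\cap A_h$ contains a segment $[p,q]$ of length
$\ell(g)+\ell(h)$. After inverting $g$ or $h$ if necessary, both translate from $p$
towards $q$. Then $ghp=q=hgp$, so $gh=hg$, a contradiction. Now let $p\in A_g\cap A_h$,
and assume by symmetry that $\ell(h)\le\ell(g)$. By what we just proved,
$A_g\cap A_h=[g^{-2}p,g^2p]\cap A_h$, and this is a segment by (T1).
\end{proof}

Thus each non-trivial element lies in a unique maximal abelian subgroup $M$. The
non-trivial elements of $M$ share an axis $L_M$, whose global stabilizer is $M$. The
action on $L_M$ embeds $M$ in $\R^n$. We write $N_M$ for the subgroup of elements of $M$
that translate by an infinitesimal amount. Note that $M/N_M$ embeds in $\R$.

\begin{lem}[Small overlaps, see {\cite[Section 6.1]{Gu04}}]\label{small}
Suppose that $M\ne M'$ and that neither $N_M$ nor $N_{M'}$ is cyclic (so $n\geq 2$).
Then $L_M\cap L_{M'}$ is empty or is a segment whose length lies in $\R^{n-2}$.
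\end{lem}

\begin{proof}
The second coordinate gives a homomorphism $N_M\to\R$. Since $N_M$ is not cyclic, it has
a non-trivial kernel or a dense image. So for each real $\varepsilon>0$ there is
$g\in N_M\setminus\{1\}$ with $\ell(g)<(0,\varepsilon,0,\dots,0)$. The same holds for
$N_{M'}$. By Lemma \ref{axes}(3), a non-empty overlap is a segment of length less than
$(0,2\varepsilon,0,\dots,0)$ for every $\varepsilon>0$.
\end{proof}

\section{Flattening lines}\label{sec:flat}

In this section $n\geq2$. A \emph{line} in an $\R^n$--tree is a closed linear subtree
which is not infinitesimal. It need not be isometric to all of $\R^n$. Our goal is the
following statement.

\begin{prop}[Flattening]\label{flatten}
Let $H$ be a countable group acting freely on an $\R^n$--tree $X$. Let $\cL$ be a
countable $H$--invariant family of lines such that:
\begin{enumerate}
\item[(a)] two distinct lines of $\cL$ are disjoint, or meet in a segment whose length
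lies in $\R^{n-2}$;
\item[(b)] any two points of $X$ are joined by a finite sequence of points in which
consecutive terms are infinitesimally close or lie on a common line of $\cL$.
\end{enumerate}
Then $H$ acts freely on an $\R^{n-1}$--tree.
\end{prop}

Given a real number $c$, to be chosen later, define $\theta\colon\R^n\to\R^{n-1}$ by
\[
\theta(\lambda_1,\dots,\lambda_n)=(0,\;c\lambda_1+\lambda_2,\;\lambda_3,\dots,\lambda_n).
\]
This linear map is the identity on $\R^{n-1}$, and so $|\theta(\lambda)|\le|\lambda|$ for
all $\lambda$. On a line $L$, having distance in $\ker\theta$ is an equivalence relation.
We call its classes the \emph{stacks} of $L$. The new tree will be $X$ with every stack of
every line of $\cL$ crushed to a point.

\begin{example}
Suppose that $\ol X$ is simplicial, that the lines of $\cL$ correspond to its edges, and
that each line is isometric to some $[0,t]\times\R^{n-1}$. Crushing the stacks superposes
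the sheets $\{s\}\times\R^{n-1}$. The fibres over the two ends of the edge are then glued
along $\R^{n-1}$, with a twist of size $ct$. This is a generic gluing of the kind made in
\cite[Section 6.1]{Gu04}.
\end{example}

\subsection{One line}
All pseudo-metrics below take values in $\R^n$. We say that one \emph{vanishes on} a set
if any two points of that set are at distance $0$.

\begin{lem}\label{one}
Let $L$ be a line in an $\R^n$--tree $(X,d)$. There is a surjection $\varphi$ from $X$ to
an $\R^n$--tree $X_L$ with the following properties, where $d_L(p,q)$ denotes the distance
from $\varphi(p)$ to $\varphi(q)$.
\begin{enumerate}
\item[(i)] $d_L(p,q)=0$ if and only if $p=q$ or $p,q$ lie in a common stack of $L$.
\item[(ii)] $d_L$ is the largest pseudo-metric $\delta\le d$ vanishing on each stack of $L$.
\item[(iii)] $\varphi(L)$ is infinitesimal, and $d_L(p,q)=d(p,q)$ whenever $d(p,q)$ is
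infinitesimal.
\item[(iv)] If a closed subtree $L'$ meets $L$ in an infinitesimal segment or not at all,
then $\varphi$ maps $L'$ isometrically onto a closed subtree.
\end{enumerate}
\end{lem}

\begin{proof}
Identify $L$ with a convex subset of $\R^n$. As $L$ is not infinitesimal, it contains a
full sheet $E=\{s\}\times\R^{n-1}$, which $\theta$ maps isometrically onto $\R^{n-1}$.

Let $\pi$ be the projection to $L$, and put $B_a=\pi^{-1}(a)$ for $a\in L$. Form $X_L$ from
$\R^{n-1}$ by attaching each $B_a$, its point $a$ being identified with $\theta(a)$. This is
an $\R^n$--tree by (T2). The obvious map $\varphi\colon X\to X_L$ is isometric on each $B_a$,
and is onto because $\theta(L)=\R^{n-1}$. For $p\in B_a$ and $q\in B_b$ with $a\ne b$, we have
\begin{align*}
d(p,q)&=d(p,a)+|a-b|+d(b,q),\\
d_L(p,q)&=d(p,a)+|\theta(a-b)|+d(b,q).
\end{align*}
This gives (i), (iii) and $d_L\le d$.

Let $\delta$ be as in (ii). Given $a,b\in L$, let $a',b'$ be the points of $E$ in their
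stacks. Then $\delta(a,b)=\delta(a',b')\le d(a',b')=|\theta(a-b)|$. The triangle inequality
now gives $\delta\le d_L$.

For (iv), the set $J=\pi(L')$ is an infinitesimal segment by (T1). So $\varphi$ is isometric
on the subtree $W=\pi^{-1}(J)$, which contains $L'$ as a closed subtree. Moreover
$\varphi(W)$ is closed in $X_L$: for $b\notin J$, the points of $\varphi(B_b)$ project to the
point of the segment $\theta(J)$ nearest to $\theta(b)$. Hence $\varphi(L')$ is closed.
\end{proof}

\subsection{General case}
We now prove Proposition \ref{flatten}. From here on, ``stack'' means a stack of a line of
$\cL$.

\subsubsection*{Choice of $c$}
Call a point of $X$ \emph{multiple} if it lies on at least two lines of $\cL$. Let
$D\subset\R^n$ consist of the distances between multiple points, together with the lengths
$\ell(h)$ for $h\in H\setminus\{1\}$. By (a), the multiple points lie in countably many
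segments with lengths in $\R^{n-2}$. So $D$ has countable image in $\R^n/\R^{n-2}$. Choose $c$
such that $c\lambda_1+\lambda_2\neq0$ for every $\lambda\in D$ with $\lambda_1\ne0$. Then
\begin{equation}\label{generic}
D\cap\ker\theta\subset\{0\}.
\end{equation}

Write $p\sim q$ if $p=q$ or if $p$ and $q$ are joined by a finite chain of stacks, each meeting
the next. Two distinct stacks can meet only at a multiple point, and by \eqref{generic} each
stack contains at most one multiple point. So every $\sim$--class is one of the following:
\begin{itemize}
\item a single point, on no line of $\cL$;
\item a single stack, containing no multiple point;
\item the union of the stacks through one multiple point.
\end{itemize}
In particular, \emph{a class contains at most one multiple point}.

\subsubsection*{Finitely many lines}
Let $F\subset\cL$ be finite. We flatten its lines one after another, in any order. We claim
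that this gives a surjection $\varphi_F$ from $X$ to an $\R^n$--tree, whose associated
pseudo-metric $d_F$ satisfies:
\begin{enumerate}
\item[(A)] $d_F$ is the largest pseudo-metric $\delta\le d$ vanishing on each stack of each
line of $F$;
\item[(B)] if $p\neq q$ and $d_F(p,q)=0$, then $p$ and $q$ are joined by a chain of stacks of
lines of $F$;
\item[(C)] $\varphi_F$ maps each line of $\cL\setminus F$ isometrically onto a line.
\end{enumerate}

For $F=\emptyset$, take the identity. Suppose that the claim holds for $F$, and let
$L\in\cL\setminus F$. By (C), we may apply Lemma \ref{one} to $\varphi_F(L)$, and the stacks of
this line are the images of those of $L$. Then (B) for $F\cup\{L\}$ follows from (i). Property
(A) follows from (ii), since a pseudo-metric $\delta\le d_F$ descends to $\varphi_F(X)$.

To check (C), let $L'\in\cL\setminus(F\cup\{L\})$. Suppose that distinct points $p\in L$ and
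$q\in L'$ have the same image under $\varphi_F$. By (B), $p\sim q$ and each of them also lies on
a line of $F$. They are then two multiple points in one class, which is impossible. Therefore
$\varphi_F(L)\cap\varphi_F(L')=\varphi_F(L\cap L')$. This set is empty or an infinitesimal
segment, so (iv) applies. The claim is proved.

By (A), $d_F$ does not depend on the order used, and $d_{hF}(hp,hq)=d_F(p,q)$ for $h\in H$.

\subsubsection*{The quotient tree}
Let $p,q\in X$. If $F$ contains the lines used in a sequence given by (b), then $d_F(p,q)$ is
infinitesimal, by (iii) and the triangle inequality. Once $d_F(p,q)$ is infinitesimal, enlarging
$F$ does not change it, again by (iii). Let $d'(p,q)\in\R^{n-1}$ be this eventual value.

The function $d'$ is $H$--invariant. On any finite subset of $X$ it coincides with some $d_F$, so
it is a pseudo-metric satisfying the four-point condition. Let $X'$ be the associated metric
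space. If $d_F(p,q)$ is infinitesimal, then $d'=d_F$ on the preimage of the segment
$[\varphi_F(p),\varphi_F(q)]$. As $\varphi_F$ is onto, this preimage gives a geodesic from $p$ to
$q$ in $X'$. Thus $X'$ is an $\R^{n-1}$--tree on which $H$ acts by isometries. By (A) and (B), its
points are the $\sim$--classes.

\subsubsection*{The action is free}
Suppose that $h\in H\setminus\{1\}$ preserves a class $C$. Since $h$ fixes no point of $X$, the
class $C$ is not a single point and contains no multiple point. So $C$ is a stack of a line $L$,
and $L$ is the only line of $\cL$ meeting $C$. Hence $hL=L$, and $L\subset A_h$ by Lemma
\ref{axes}(1). For $p\in C$ we get $\ell(h)=d(p,hp)\in\ker\theta$, contradicting \eqref{generic}.
This proves Proposition \ref{flatten}. \qed

\section{The action modulo infinitesimals}\label{sec:mod}

In this section, $\Gamma$ is a finitely generated, non-abelian, freely indecomposable group. In
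particular, it does not split over the trivial group. It acts freely on an $\R^n$--tree $T$, with
$n\ge1$, and we assume that it fixes no point of $\ol T$. Then $\ol T$ contains a minimal
invariant subtree. Replacing $T$ by its preimage, we assume that the action on $\ol T$ is minimal.

An \emph{arc} is a non-degenerate segment of $\ol T$, and a \emph{tripod} is the convex hull of
three non-aligned points. The \emph{fixator} of a set is its pointwise stabilizer.

\subsection{Fixed sets}
By the displacement formula in (T4), the fixed set in $\ol T$ of a non-trivial element $g\in M$
is $\ol L_M$ if $g\in N_M$, and is empty otherwise. Call $\ol L_M$ an \emph{abelian subtree} if
$N_M\neq1$ and $\ol L_M$ is not a point. The abelian subtrees are thus the non-degenerate fixed
sets of non-trivial elements. They are closed and linear.

\begin{fact}\label{fix}
Abelian subtrees $\ol L_M$ and $\ol L_{M'}$ with $M\neq M'$ share at most one point. The global
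stabilizer of an abelian subtree $\ol L_M$ is $M$, and the stabilizer in $M$ of any of its points
is $N_M$.
\end{fact}

\begin{proof}
Let $\pi$ be the projection to $L_M$. Lemma \ref{axes}(3), applied to non-trivial elements of $N_M$
and $N_{M'}$, shows together with (T1) that $J=\pi(L_{M'})$ is infinitesimal. If $p\in L_M$ is
infinitesimally close to $q\in L_{M'}$, then it is infinitesimally close to $\pi(q)\in J$. So
$\ol L_M\cap\ol L_{M'}$ is contained in the point $\ol J$.

It follows that an element preserving $\ol L_M$ normalizes $M$. It then preserves $L_M$, and so
lies in $M$. The last assertion holds because elements of $M\setminus N_M$ have no fixed point.
\end{proof}

Consequently, tripods have trivial fixators. The action is also \emph{superstable}, meaning that an
arc with non-trivial fixator has the same fixator as each of its subarcs. Indeed, such an arc lies in
an abelian subtree $\ol L_M$, and all its subarcs have fixator $N_M$.

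\subsection{Sela's theorem}
A \emph{transverse covering} of $\ol T$ is a $\Gamma$--invariant family of non-degenerate closed
subtrees, called \emph{pieces}, such that distinct pieces share at most one point and each arc is
covered by finitely many pieces. We write $\Gamma_Y$ for the global stabilizer of a piece $Y$.

A piece $Y$ is of \emph{surface type} if $\Gamma_Y=\pi_1\Sigma$ for a compact surface $\Sigma$ with
$\chi(\Sigma)<0$, possibly with boundary, and the action on $Y$ is dual to an arational measured
foliation of $\Sigma$. We need two standard properties of such an action. Its arc fixators are
trivial. The points of $Y$ with non-trivial stabilizer in $\Gamma_Y$ are in equivariant bijection
with the boundary components of the universal cover of $\Sigma$.

\begin{thm}[Sela {\cite[Theorem 3.1]{Se97}}; see {\cite[Main Theorem]{Gu08}}]\label{sela}
Let a finitely generated torsion-free group, which does not split over the trivial group, act
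minimally on a non-degenerate $\R$--tree. If the action is superstable and tripod fixators are
trivial, then the tree has a transverse covering in which every piece is linear or of surface type.
\end{thm}

\begin{rem}
The cited statements decompose the tree as a graph of actions with simplicial, axial and orbifold
vertex trees. To get the form above, take the non-degenerate vertex trees and cut the simplicial ones
into edges. If an orbifold tree is not linear, it contains a tripod, so its stabilizer acts
faithfully. The orbifold is then a surface, because there is no torsion. The need for superstability
is explained in \cite{Gu08}.
\end{rem}

Take such a covering of $\ol T$. Suppose that a piece $Y$ shares an arc with an abelian subtree
$\ol L_M$. Then $N_M$ fixes this arc, so it preserves $Y$, and $Y$ cannot be of surface type. Hence $Y$
is linear, $N_M$ fixes it pointwise, and $Y\subset\ol L_M$. We may therefore discard the pieces
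contained in abelian subtrees and use the abelian subtrees in their place. By Fact \ref{fix}, the result
is still a transverse covering. From now on, \emph{every abelian subtree is a piece}.

\subsection{The skeleton}
Let $S$ be the bipartite graph whose vertices are the pieces and the points of $\ol T$ lying in at
least two pieces. A point $x$ is joined to a piece $Y$ when $x\in Y$.

\begin{lem}\label{skeleton}
\begin{enumerate}
\item The graph $S$ is a tree, and $\Gamma$ acts on it minimally, with non-trivial edge stabilizers.
\item Every piece is an abelian subtree or is of surface type.
\item No non-trivial element fixes a segment of length $5$ in $S$.
\end{enumerate}
\end{lem}

\begin{proof}
Any arc of $\ol T$ can be subdivided into finitely many arcs, each contained in a piece. So $S$ is
connected. Consider a path $x_0,Y_1,x_1,\dots,Y_k,x_k$ in $S$ without backtracking. The segments
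$[x_{i-1},x_i]\subset Y_i$ are non-degenerate, and consecutive ones share only an endpoint. Their
concatenation is therefore an arc, and $x_0\ne x_k$. So $S$ is a tree. The same argument shows:
\begin{itemize}
\item[$(*)$] the union in $\ol T$ of the vertices of a subtree $S_0\subset S$ is a subtree, and each of
its arcs can be subdivided into finitely many arcs contained in pieces belonging to $S_0$.
\end{itemize}
If $S_0$ is $\Gamma$--invariant, this union is $\ol T$. Every piece then shares an arc with a piece of
$S_0$, and so belongs to $S_0$. Every point vertex has at least two neighbours, so $S_0=S$. The action is
thus minimal. Since $\Gamma$ does not split over the trivial group, edge stabilizers are non-trivial.

Let $Y$ be a linear piece which is not an abelian subtree. Its fixator is trivial, so the torsion-free
group $\Gamma_Y$ acts freely on $Y$ by translations. By (1), no edge is incident to $Y$. Then $S=\{Y\}$
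and $\Gamma=\Gamma_Y$ is abelian, a contradiction. This proves (2).

A segment of length $5$ contains a path $x,Y,x',Y',x''$. If $g\neq1$ fixes it, then the piece $\Fix(g)$
shares an arc with both $Y$ and $Y'$. Hence $Y=Y'$, which is absurd.
\end{proof}

The stabilizer of an edge of $S$ at an abelian subtree $\ol L_M$ is $N_M$. At a piece of surface type, it
is a boundary subgroup of $\pi_1\Sigma$, hence infinite cyclic. Call $\ol L_M$ \emph{thick} if $N_M$ is
not cyclic. The edges with non-cyclic stabilizer are exactly those incident to thick pieces.

\section{D\'evissage theorem and corollaries}\label{sec:dev}

\begin{thm}[D\'evissage theorem, simple version]\label{simple}
Let $n\geq2$, and let $\Gamma$ be a finitely generated, freely indecomposable group acting freely on an
$\R^n$--tree. Then $\Gamma$ is the fundamental group of a finite graph of groups whose edge groups are
cyclic, and whose vertex groups are finitely generated and act freely on $\R^{n-1}$--trees.
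\end{thm}

We deduce it from the more precise statement below. A splitting is \emph{$4$--acylindrical} if no
non-trivial element fixes a segment of length $5$ in its Bass--Serre tree.

\begin{thm}[D\'evissage theorem, detailed version]\label{detailed}
Let $n\ge1$, and let $\Gamma$ be a finitely generated, freely indecomposable group acting freely on an
$\R^n$--tree. Then $\Gamma$ is the fundamental group of a finite graph of groups $\cG$ with cyclic edge
groups and finitely generated vertex groups. Each vertex is labelled \emph{abelian}, \emph{surface} or
\emph{infinitesimal}, and the following hold.
\begin{enumerate}
\item Every edge has exactly one infinitesimal endpoint.
\item If $v$ is abelian, then $\Gamma_v$ is a maximal abelian subgroup of $\Gamma$, of the form
$N_v\oplus\Z^k$ with $k\ge0$. Here $N_v$ is a maximal cyclic subgroup of $\Gamma$, and is the image of
every incident edge group. No conjugate of $\Gamma_v$ commutes with the group of another abelian vertex.
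\item If $v$ is a surface vertex, then $\Gamma_v=\pi_1\Sigma$ for a compact surface $\Sigma$ carrying an
arational measured foliation. The incident edges correspond bijectively to the components of
$\partial\Sigma$, and their groups map onto conjugates of the corresponding boundary subgroups.
\item If $v$ is infinitesimal, then $\Gamma_v$ acts freely on an $\R^{n-1}$--tree. An element commuting
with a non-trivial element of $\Gamma_v$ lies in $\Gamma_v$, or is conjugate into $\Gamma_w$ for an abelian
vertex $w$ adjacent to $v$.
\item The splitting is $4$--acylindrical, and every non-cyclic abelian subgroup of $\Gamma$ is conjugate
into a vertex group.
\end{enumerate}
\end{thm}

\begin{rem}
In \cite[Theorem 7.2]{Gu04}, the last clause of (4) is printed with the factor $\Z^k$ of $\Gamma_w$ in
place of $\Gamma_w$. This is a misprint: consider a product of non-trivial elements of $N_w$ and of $\Z^k$.
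\end{rem}

\begin{proof}[Proof of the detailed version]
Let $T$ be the $\R^n$--tree. If $\Gamma$ fixes a point of $\ol T$, it acts freely on the fibre over that
point, and we take a single infinitesimal vertex. Otherwise, if $\Gamma$ is abelian, then it is free abelian
and we take a single abelian vertex. In the remaining case, Section \ref{sec:mod} applies.

Let $S'$ be obtained from the skeleton $S$ by collapsing every edge incident to a thick piece, and let $\cG$
be the quotient graph of groups. Its edge groups are infinite cyclic. The action on $S'$ is minimal and
$\Gamma$ is finitely generated, so $\cG$ is finite. Since $\Gamma$ and the edge groups are finitely generated,
so are the vertex groups.

The abelian vertices of $S'$ are the abelian subtrees that are not thick. The surface vertices are the pieces
of surface type. Every other vertex is labelled infinitesimal: it is a maximal subtree of $S$ consisting of
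points and thick pieces. This gives (1).

\emph{Abelian vertices.} Let $v=\ol L_M$. By Fact \ref{fix}, $\Gamma_v=M$ and all incident edges have
stabilizer $N_v=N_M$. The quotient $M/N_M$ is finitely generated and torsion-free, so $M=N_M\oplus\Z^k$. Any
cyclic group containing $N_M$ lies in $M$, and hence equals $N_M$. Distinct abelian vertices of $S'$ have
distinct maximal abelian stabilizers, and these do not commute. This gives (2).

\emph{Surface vertices.} The edges of $S$ at a piece $Y$ of surface type are given by points of $Y$ with
non-trivial stabilizer in $\pi_1\Sigma$. So the incident edges of $\cG$ correspond to distinct boundary
components and carry the corresponding boundary subgroups. Suppose that some boundary component is missed. An
essential arc of $\Sigma$ with both ends on it defines a free splitting of $\pi_1\Sigma$ in which all incident
edge groups are elliptic. This extends to a splitting of $\Gamma$ over the trivial group, a contradiction. This
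gives (3).

\emph{Infinitesimal vertices.} If $n=1$, the action on $\ol T=T$ is free, so $S$ has no edge and is a single
surface vertex. Let $n\ge2$, and let $v\subset S$ be an infinitesimal vertex. Let $X\subset T$ be the preimage of
the union of the points and pieces of $v$. By $(*)$, it is a subtree, and $\Gamma_v$ acts freely on it. Let $\cL$
be the family of axes $L_M$ such that $\ol L_M$ is a thick piece of $v$. This is a countable
$\Gamma_v$--invariant family of lines in $X$. Hypothesis (a) of Proposition \ref{flatten} is Lemma \ref{small}.
For (b), subdivide an arc of $\ol X$ as in $(*)$, and lift the endpoints of each subarc to the corresponding axis.
So $\Gamma_v$ acts freely on an $\R^{n-1}$--tree.

Now let $g\notin\Gamma_v$ commute with $h\in\Gamma_v\setminus\{1\}$. Then $h$ preserves the disjoint subtrees $v$
and $gv$ of $S$, so it fixes the endpoint $x\in v$ of the bridge between them. This vertex $x$ is a point of
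$\ol T$, because a thick piece of $v$ has all its neighbours in $v$. As $h$ also fixes $gx\neq x$, the set
$w=\Fix(h)$ is an abelian subtree, adjacent in $S$ to both $x$ and $gx$. It is not thick, since $gv\ne v$. So $w$ is
an abelian vertex adjacent to $v$. Its stabilizer is the centralizer of $h$, which contains $g$. This gives (4).

\emph{Acylindricity.} An element fixing a segment of length $5$ in $S'$ fixes a segment at least as long in $S$, so
it is trivial by Lemma \ref{skeleton}(3). Let $A$ be a non-cyclic abelian subgroup. It is not a free group, so some
$a\in A\setminus\{1\}$ fixes a vertex of $S'$. The fixed set of $a$ in $S'$ is a bounded $A$--invariant subtree. As
there are no inversions, $A$ fixes a vertex. This gives (5).
\end{proof}

\begin{proof}[Proof of the simple version]
An $\R$--tree is an $\R^{n-1}$--tree, so it suffices to see that the abelian and surface vertex groups act freely on
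$\R$--trees. A finitely generated free abelian group embeds in $\R$. If $\partial\Sigma\neq\emptyset$, then
$\pi_1\Sigma$ is free. If $\partial\Sigma=\emptyset$, then $\pi_1\Sigma$ acts freely on the tree dual to the arational
foliation.
\end{proof}

\begin{cor}\label{fp}
A finitely generated group acting freely on an $\R^n$--tree is finitely presented and has a finite classifying space.
Its abelian subgroups are finitely generated, and the non-cyclic maximal ones fall into finitely many conjugacy classes.
\end{cor}

\begin{proof}
These properties hold for finitely generated free abelian groups and for fundamental groups of compact aspherical
surfaces. They pass from the vertex groups to the fundamental group of a finite graph of groups, provided that the edge
groups are trivial or infinite cyclic and that non-cyclic abelian subgroups are conjugate into vertex groups. Argue by
induction on $n$, the group being trivial for $n=0$. Theorem \ref{detailed} deals with each freely indecomposable factor
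of a Grushko decomposition, and the properties then pass to the free product.
\end{proof}

\begin{rem}
The corollary applies to limit groups, since they act freely on $\R^n$--trees. This fact goes back to Remeslennikov; see
\cite[Section 3]{Gu04}.
\end{rem}

\begin{thebibliography}{KMS}

\bibitem[Ba]{Ba} H.~Bass, \emph{Group actions on non-Archimedean trees}, in: Arboreal group theory, MSRI Publ. 19,
Springer, 1991, 69--131.

\bibitem[Ch]{Ch} I.~Chiswell, \emph{Introduction to $\Lambda$--trees}, World Scientific, 2001.

\bibitem[Gr]{Gr} S.~Gross, unpublished thesis, as described in the introduction of \cite{Gu04}.

\bibitem[Gu04]{Gu04} V.~Guirardel, \emph{Limit groups and groups acting freely on $\R^n$--trees},
Geom. Topol. 8 (2004), 1427--1470.

\bibitem[Gu08]{Gu08} V.~Guirardel, \emph{Actions of finitely generated groups on $\R$--trees},
Ann. Inst. Fourier 58 (2008), 159--211.

\bibitem[KM]{KM} O.~Kharlampovich and A.~Myasnikov, \emph{Irreducible affine varieties over a free group I, II},
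J. Algebra 200 (1998), 472--516 and 517--570.

\bibitem[KMS]{KMS} O.~Kharlampovich, A.~Myasnikov and D.~Serbin, \emph{Actions, length functions, and
non-Archimedean words}, arXiv:1211.3207.

\bibitem[Se97]{Se97} Z.~Sela, \emph{Acylindrical accessibility for groups}, Invent. Math. 129 (1997), 527--565.

\bibitem[Se01]{Se01} Z.~Sela, \emph{Diophantine geometry over groups I: Makanin--Razborov diagrams},
Publ. Math. IH\'ES 93 (2001), 31--105.

\end{thebibliography}

\end{document}
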